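\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\FLTL}{\mathrm{LTL}[\mathcal{F}]}

\title{Approximate Multi-Objective Synthesis in Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multi-objective synthesis, we are given a turn-based stochastic game and several payoff functions, and we look for one strategy that guarantees a required expected value for each of them, however the environment behaves. The vectors that can be guaranteed describe the trade-offs available to the designer. For general games, this set was known to be approximable for reachability objectives, with no bound on the running time. For $\omega$-regular and expected mean-payoff objectives, the known approximation algorithms restrict the structure of the game.

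We remove these restrictions. For every finite game and every tuple of bounded, Borel, prefix-independent payoffs, we reduce the approximation of the achievable set to almost-sure winning, with an explicit bound on the cost of the reduction. This gives exponential-time algorithms for any number of reachability, safety, parity, Muller, or mean-payoff objectives. We also prove a matching lower bound: with the precision given in binary, the approximation problem is EXPTIME-complete, already for four reachability objectives in stopping games. The solution extends to almost-sure constraints, temporal-logic specifications, and disjunctions of thresholds.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{stochastic game} models a system whose environment is partly hostile and partly random. The system, the environment, and chance move a token along a finite graph, and a payoff function grades the resulting infinite path. Synthesizing a system of high quality amounts to finding a strategy with a high expected payoff. Quality, however, rarely has a single dimension. A server has several clients, and a controller has to balance throughput against energy. In \emph{multi-objective synthesis} we are given $k$ payoff functions, and a vector $v\in\RR^k$ is \emph{achievable} if a single strategy ensures, against every environment, that the expectation of the $i$-th payoff is at least $v_i$ for all $i$.

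When the environment is purely random, the game is a Markov decision process (MDP), and the problem is solved by end-component analysis and linear programming, both for $\omega$-regular objectives~\cite{EKVY08} and for mean payoff~\cite{BBCFK14}. Games are much harder. Chen et al.~\cite{CFKSW13} showed that multi-objective games are not determined, that strategies may need randomization and infinite memory, and that exact achievability is PSPACE-hard in general and undecidable for deterministic strategies. Brenguier and Forejt~\cite{BF16} decided exact achievability for two total-reward objectives in \emph{stopping} games, in which an absorbing state is reached almost surely under all strategies. Other decidability results concern the probability of one conjunction of mean-payoff conditions~\cite{CD16}, or qualitative reachability and safety requirements~\cite{GLM26}.

The natural goal in the general quantitative setting is therefore to \emph{approximate} the achievable set. This can be done in stopping games~\cite{CFKSW13,CKSW13}, but the stopping assumption excludes the ongoing behavior that reactive systems are built for. For expected mean payoff, Basset, Kwiatkowska, and Wiltsche~\cite{BKW18} handle games that satisfy a ``controllable multichain'' condition. Ashok et al.~\cite{ACKWW20} gave an approximation algorithm for arbitrary games with reachability objectives. Their algorithm has no known rate of convergence, and they pose such a bound as a direction for future work. They also list approximation for several mean-payoff objectives as open, and note that the algorithms for temporal-logic objectives are limited to stopping games.

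The following example shows one source of the difficulty. In an MDP, the achievable set is determined, up to closure, by the optimal values of the weighted sums of the payoffs. In games this fails.

\begin{example}
\label{ex:clients}
A server has three clients. In each round the environment names a client, and the server either proceeds to the next round or dedicates itself forever to a client of its choice. If it dedicates itself to client $i$, then only $i$ is satisfied. If it never does, then the largest client named infinitely often is unsatisfied, and the other two are satisfied. The $i$-th payoff is $1$ if client $i$ is satisfied, and $0$ otherwise.

Consider weights $w_1,w_2,w_3\geq0$ that sum to $1$. The server can ensure the weighted payoff $\max_i w_i$ by dedicating itself, and $1-\max_i w_i$ by never doing so. Thus, it can ensure $\frac12$ for every weighted sum. Still, the vector $(\frac12,\frac12,\frac12)$ is far from achievable. At no finite time does the server learn which client is going to suffer, and in Appendix~\ref{apx:example} we show that the best it can guarantee to all three is $\frac13$.
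\end{example}

In this work we solve the approximation problem for all finite turn-based stochastic games and any number of objectives. Our main theorem applies to every bounded Borel payoff that is prefix-independent. It shows that the achievable set is generated, up to any $\eps>0$, by two simple rules on a finite grid. One rule takes an average at a random state. The other solves an almost-sure winning problem. As a consequence, approximation is in EXPTIME for reachability, safety, parity, Muller, and mean-payoff objectives. For reachability, this supplies the complexity bound missing from~\cite{ACKWW20}, by means of a different algorithm. We also show that the problem is EXPTIME-hard for four reachability objectives in stopping games. We do not study exact achievability.

Our starting point is an idea from the work of Almagor and Kupferman on high-quality synthesis against a stochastic environment~\cite{AK16}. Their \emph{achievability MDP} rewards the states of an end component by the best satisfaction value that can be guaranteed there with probability~$1$. After this qualitative step, it only remains to optimize where the computation ends up. Related reductions to almost-sure winning are known for games with a single objective~\cite{GH10,DGG24}. We too let an almost-sure analysis account for all infinite behavior. Two things change. There is no best vector, so a state is labeled by a set of vectors. Also, the environment may decide whether the play stays in a component. We therefore ask for a vector to be obtained almost surely \emph{unless} the play reaches a state already labeled by it, and we alternate this step with averaging.

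The main work is to show that nothing is missed. We take a point at which the true achievable sets exceed the computed ones the most, after adding a small convex term in both the vector and the weights. Near such a point, a strategy cannot afford to let its guarantees fluctuate. Hence, with probability at least $\frac12$, it keeps one fixed vector forever or until a labeled state is reached. Restarting the strategy upon failure raises this probability to $1$, so the almost-sure rule would have applied. The perturbation is modeled on the doubling of variables in the theory of viscosity solutions~\cite{CIL92}, and the restarts follow the reset strategies of Gimbert and Horn~\cite{GH10}. Bounding the fluctuation of a martingale by a quadratic potential is classical in games with incomplete information~\cite{AM95}. In that language, our system is the uninformed player, since it does not know which payoff the environment attacks; see~\cite{CLS25} for the informed player in repeated games with tail payoffs.

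The routine proofs and the proof of the lower bound are given in the appendix.

\section{Preliminaries}
\label{sec:prelim}

Vectors are compared coordinatewise. We write $\one$ for the all-ones vector, $|x|$ for the Euclidean norm, and $\Delta=\{w\in\RR^k: w\geq0,\ \sum_i w_i=1\}$ for the set of weight vectors.

\subsection{Stochastic Games}

A \emph{game} $\G$ is a finite directed graph on a set $S$ of states, each of which has a successor. The states are partitioned into \emph{system}, \emph{environment}, and \emph{random} states. A random state $s$ has a rational probability distribution $P(s,\cdot)$ whose support is the set of successors of $s$. A state is \emph{absorbing} if it is its own only successor. Throughout the paper, $n=|S|$, $m$ is the size of a largest strongly connected component of $\G$, and $p$ is the least positive transition probability ($p=1$ if there are no random states). Numbers are written in binary.

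A \emph{play} is an infinite path, and a \emph{history} is a nonempty finite path. A \emph{strategy} $\sigma$ of the system maps each history that ends in a system state to a distribution on the successors of that state. Strategies $\tau$ of the environment are defined in the same way. A state $s$ and strategies $\sigma,\tau$ induce a probability measure on plays, with expectation $\EE_s^{\sigma,\tau}$. We often describe a strategy as tossing private coins and remembering their outcomes. By Kuhn's theorem~\cite{Aum64}, such a description is equivalent, against all opponents, to a strategy as defined above.

If a history $h$ ends in $t$, then the \emph{residual} $\sigma_h$ is the strategy that plays from $t$ as $\sigma$ plays after $h$.

\subsection{Payoffs and Almost-Sure Winning}

A \emph{payoff} is a Borel function $f=(f_1,\ldots,f_k)$ from plays to $[0,1]^k$. It is \emph{prefix-independent} if $f(s_0s_1s_2\cdots)=f(s_1s_2\cdots)$ for every play. We apply our results to the following classes.

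\begin{itemize}
\item \emph{Muller payoffs.} The payoff is a rational vector that depends only on the set of states visited infinitely often, and is computable from this set in polynomial time. This includes tuples of indicator functions of B\"uchi, parity, Rabin, Streett, and Muller conditions.
\item \emph{Mean payoffs.} Each $f_i$ is the $\liminf$ of the running averages of a rational reward function $S\to[0,1]$. One may also use $\limsup$ in all coordinates.
\item \emph{Reachability and safety payoffs.} Each $f_i$ indicates that a given set of states is visited, or that it is avoided.
\end{itemize}

The first two classes are prefix-independent, and the third becomes so after a product construction. Unless stated otherwise, $f$ is prefix-independent.

The system \emph{wins} a Borel set $\Omega$ of plays \emph{almost surely} from $s$ if it has a strategy under which $\Omega$ has probability $1$ against every $\tau$.

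\begin{theorem}
\label{thm:known}
The following hold for almost-sure winning.
\begin{enumerate}
\item {\rm\cite{CJH03}} For a parity condition with $d$ priorities, the winning states can be computed in time $n^{O(d)}$, and deterministic memoryless strategies suffice.
\item {\rm\cite{CD16}} For a conjunction of non-strict rational lower bounds on $\liminf$ mean payoffs, or on $\limsup$ mean payoffs, deciding whether a state is winning, with unrestricted strategies, is in coNP.
\end{enumerate}
\end{theorem}

The product with the latest-appearance record turns a Muller condition into a parity condition with $2^{O(n\log n)}$ states and $O(n)$ priorities~\cite{Tho97}. Hence, almost-sure winning for Muller conditions is decidable in exponential time, and finite memory suffices.

\section{Multi-Objective Synthesis}
\label{sec:problem}

The \emph{guarantee} of a strategy $\sigma$ from a state $s$ is the vector $g(\sigma,s)$ with
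\[
g(\sigma,s)_i=\inf_\tau\EE_s^{\sigma,\tau}[f_i].
\]
A vector $v\in\RR^k$ is \emph{achievable} from $s$ if $v\leq g(\sigma,s)$ for some $\sigma$. The achievable vectors form a convex set, since the system can choose among strategies by an initial coin toss. Let $A_s$ be the closure of the set of vectors in $[0,1]^k$ that are achievable from $s$. This set is compact and contains $0$.

A set $L\subseteq\RR^k$ is an \emph{$\eps$-approximation} at $s$ if every vector in $L$ is achievable from $s$, and $v-\eps\one\in L$ for every $v$ achievable from $s$. The associated decision problem is the \emph{gap problem}. Its input consists of $\G$, $s$, $f$, a rational vector $v$, and a rational $\eps\in(0,1]$. The answer must be ``yes'' if $v$ is achievable from $s$, and ``no'' if $v-\eps\one$ is not. Given an $\eps$-approximation $L$, we solve it by testing whether $v-\eps\one\in L$.

We need to know how the guarantee evolves along a play. For a fixed strategy $\sigma$ and a history $h$ that ends in $t$, let $g(h)=g(\sigma_h,t)$. Note that $g(h)\in A_t$. The next lemma is proved in Appendix~\ref{apx:guarantees}.

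\begin{lemma}
\label{lem:guarantees}
Fix a strategy $\sigma$, and let $h$ be a history that ends in $s$.
\begin{enumerate}
\item If $s$ is an environment state, then $g(h)\leq g(ht)$ for every successor $t$. Otherwise, $g(h)\leq\sum_t\mu(t)g(ht)$, where $\mu$ is $\sigma(h)$ or $P(s,\cdot)$, according to the type of $s$.
\item For every initial state and every $\tau$, almost surely $\limsup_j g(h_j)\leq f$, where $h_j$ is the history after $j$ moves.
\item If $s$ is an environment state, then $A_s\subseteq A_t$ for every successor $t$. If $s$ is random and $q\geq0$, then $\max_{g\in A_s}q\cdot g\leq\sum_tP(s,t)\max_{g\in A_t}q\cdot g$.
\end{enumerate}
\end{lemma}

\subsection{The Achievability Labeling of a Game}
\label{sec:labeling}

For $v\in\RR^k$ and $T\subseteq S$, let $\Win(v,T)$ be the set of states from which the system almost surely wins the condition
\[
\text{``$f\geq v$, or the play visits $T$''.}
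\]
This is a qualitative question about a single condition, and it involves no expectations.

Let $\delta>0$ be such that $1/\delta$ is an integer, and let $\Gamma=\{0,\delta,2\delta,\ldots,1\}^k$. We label each state $s$ by a set $X_s\subseteq\Gamma$, which represents the polyhedron
\[
L_s=\{u\in\RR^k: u\leq x\text{ for some }x\in\conv(X_s)\}.
\]
Initially $X_s=\{0\}$ for all $s$. We then apply the following rules, for $s\in S$ and $v\in\Gamma$, until neither adds anything.

\begin{itemize}
\item \emph{Averaging rule.} If $s$ is random and $v\leq\sum_tP(s,t)x_t$ for some vectors $x_t\in\conv(X_t)$, add $v$ to $X_s$.
\item \emph{Almost-sure rule.} If $s\in\Win(v,\{t:v\in L_t\})$, add $v$ to $X_s$.
\end{itemize}

We call the result the \emph{achievability labeling with mesh $\delta$}. The averaging rule is a rounded form of the Bellman equation of~\cite{CFKSW13} for random states. The almost-sure rule takes the place of the end-component rewards of~\cite{AK16}. It also covers single moves of the two players.

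For $w\in\Delta$, let $\ell_s(w)=\max_{x\in X_s}w\cdot x$. Since $L_s$ is closed, convex, and downward closed, the separation theorem gives
\begin{equation}
\label{eq:support}
u\in L_s\quad\text{iff}\quad w\cdot u\leq\ell_s(w)\text{ for all }w\in\Delta.
\end{equation}
The following two lemmas say that the labeling is sound and that rounding loses at most $\delta$ in each step. They are proved in Appendices~\ref{apx:sound} and~\ref{apx:closed}.

\begin{lemma}
\label{lem:sound}
Every vector in $L_s$ is achievable from $s$.
\end{lemma}

\begin{lemma}
\label{lem:closed}
The achievability labeling has the following properties.
\begin{enumerate}
\item If $s$ is a system state and $t$ is a successor of $s$, then $\ell_s\geq\ell_t$.
\item If $s$ is random, then $\ell_s\geq\sum_tP(s,t)\ell_t-\delta$.
\item If $u\in\RR^k$, $T\subseteq\{t:u\in L_t\}$, and $s\in\Win(u,T)$, then $u-\delta\one\in L_s$.
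\end{enumerate}
\end{lemma}

\section{Approximating the Achievable Set}
\label{sec:main}

A strategy may change its guarantee infinitely often, whereas the labeling is built in finitely many steps, each with a rounding error. We show that an exponentially small mesh nevertheless suffices. The mesh depends on the payoff only through its dimension.

\begin{theorem}
\label{thm:main}
Consider a game, a prefix-independent Borel payoff $f$ with values in $[0,1]^k$, and $\eps\in(0,1]$. Let
\[
\lambda=\frac{\eps}{k+6},\qquad K=\frac{8}{p\lambda^4},\qquad \delta\leq(nK)^{-2m}.
\]
In the achievability labeling with mesh $\delta$, the set $L_s$ is an $\eps$-approximation at $s$, for every state $s$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sound}, it is enough to prove that $g-\eps\one\in L_s$ for all $s$ and $g\in A_s$. Assume that this fails. By~\eqref{eq:support}, we have $w\cdot g-\ell_s(w)>\eps$ for some $s$, $g\in A_s$, and $w\in\Delta$. We derive a contradiction to Lemma~\ref{lem:closed}(3). Let $M=2/\lambda^2$. Then $M\geq98$ and $K=2M^2/p$, so $K$ is at least each of $2/p$, $M(M+1)$, and $2(M+3)$.

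\medskip\noindent\textbf{Step 1: a point of maximal error.}
Let $r(t)$ be the number of states reachable from $t$, including $t$. Choose $(s^*,g^*,w^*)$ that maximizes
\[
\Phi(t,g,w)=w\cdot g-\ell_t(w)+\lambda\Bigl(|g|^2+|w|^2-\frac{r(t)}{n}\Bigr)
\]
over $t\in S$, $g\in A_t$, and $w\in\Delta$. The maximum exists by compactness, and it exceeds $\eps-\lambda$. Since $|g^*|^2+|w^*|^2\leq k+1$, we get $w^*\cdot g^*-\ell_{s^*}(w^*)>\eps-(k+2)\lambda=4\lambda$.

From now on we consider only states reachable from $s^*$. Let $Q$ be the strongly connected component of $s^*$, and let $\kappa_t=\lambda(r(s^*)-r(t))/n$. Then $\kappa_t\geq0$, and $\kappa_t\geq\lambda/n$ for $t\notin Q$. Define
\[
q=w^*+2\lambda g^*,\qquad z=g^*+2\lambda w^*,\qquad c=z\cdot w^*-\ell_{s^*}(w^*),
\]
\[
\alpha(g)=q\cdot(g-g^*),\qquad \beta_t(w)=z\cdot w-\ell_t(w)-c.
\]
Note that $q\geq0$ and $c>4\lambda$. For $g\in A_t$ and $w\in\Delta$, write $x=g-g^*$ and $y=w-w^*$. Expanding $\Phi(t,g,w)-\Phi(s^*,g^*,w^*)\leq0$ gives
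\begin{equation}
\label{eq:max}
\alpha(g)+\beta_t(w)+x\cdot y+\lambda|x|^2+\lambda|y|^2+\kappa_t\leq0.
\end{equation}
We attach four numbers to each state $t$:
\begin{align*}
a_t&=\max_{g\in A_t}\alpha(g), &
b_t&=\max_{w\in\Delta}\Bigl(\beta_t(w)-\frac{|w-w^*|^2}{2\lambda}\Bigr),\\
e_t&=\max_{w\in\Delta}\beta_t(w), &
\zeta_t&=-a_t-b_t.
\end{align*}
Let $g_t\in A_t$ attain $a_t$. Intuitively, $\zeta_t$ measures how far $t$ is from attaining the maximal error. The number $e_t$ locates the boundary of $L_t$ on the diagonal line through $z$. Indeed, by~\eqref{eq:support}, for every real $\rho$,
\begin{equation}
\label{eq:level}
z-(c+\rho)\one\in L_t\quad\text{iff}\quad e_t\leq\rho.
\end{equation}

We use~\eqref{eq:max} in two ways. First, substituting $x\cdot y\geq-\frac\lambda2|x|^2-\frac1{2\lambda}|y|^2$ and maximizing over $w$ gives
\begin{equation}
\label{eq:primal}
\alpha(g)+b_t+\tfrac\lambda2|g-g^*|^2+\kappa_t\leq0\qquad\text{for all }g\in A_t.
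\end{equation}
In particular, $\zeta_t\geq\kappa_t+\frac\lambda2|g_t-g^*|^2\geq0$. The choices $g=g^*$ and $w=w^*$ show that $a_{s^*}$, $b_{s^*}$, and $e_{s^*}$ are nonnegative. Hence $\zeta_{s^*}=0$.

Second, suppose that $A_s\subseteq A_t$. Apply~\eqref{eq:max} at $t$ with $g=g_s$, using $x\cdot y\geq-\frac1{2\lambda}|x|^2-\frac\lambda2|y|^2$ and $|x|^2\leq2\zeta_s/\lambda$. For all $w\in\Delta$ we get
\begin{equation}
\label{eq:dual}
\beta_t(w)+\tfrac\lambda2|w-w^*|^2\leq-a_s+\zeta_s/\lambda^2\leq b_s+M\zeta_s.
\end{equation}
Taking $t=s$, and noting that $b_s\leq e_s$ by definition, yields
\begin{equation}
\label{eq:be}
e_s-M\zeta_s\leq b_s\leq e_s.
\end{equation}

We now compare a state $s$ with its successors $t$. If $s$ is a system state, then $\beta_t\geq\beta_s$ by Lemma~\ref{lem:closed}(1), so
\begin{equation}
\label{eq:sys}
b_t\geq b_s\qquad\text{and}\qquad e_t\geq e_s.
\end{equation}
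If $s$ is random, then $\beta_s\leq\sum_tP(s,t)\beta_t+\delta$ by Lemma~\ref{lem:closed}(2), and the same inequality follows for $b$ and for $e$. Also, $a_s\leq\sum_tP(s,t)a_t$ by Lemma~\ref{lem:guarantees}(3). Thus,
\begin{equation}
\label{eq:rand}
\sum_tP(s,t)\zeta_t\leq\zeta_s+\delta\qquad\text{and}\qquad\sum_tP(s,t)e_t\geq e_s-\delta.
\end{equation}
If $s$ is an environment state, then $A_s\subseteq A_t$, so $a_t\geq a_s$ and~\eqref{eq:dual} applies. Let $w$ attain $e_t$, and let $D=b_s+M\zeta_s-e_t$. By~\eqref{eq:dual}, we have $\frac\lambda2|w-w^*|^2\leq D$. Therefore $D\geq0$ and $b_t\geq e_t-D/\lambda^2$. It follows that
\begin{equation}
\label{eq:env}
\zeta_t\leq\zeta_s+b_s-e_t+D/\lambda^2\leq MD\leq M(e_s-e_t+M\zeta_s).
\end{equation}

\medskip\noindent\textbf{Step 2: a component on which the error is nearly maximal.}
Consider the numbers $\zeta_t$ for $t\in Q\setminus\{s^*\}$, together with the differences between consecutive entries in the sorted list of the numbers $e_t$ for $t\in Q$. These are at most $2m-2$ numbers. For $0\leq j\leq2m-2$, let $\theta_j=2\delta(nK)^j$. The $2m-1$ intervals $(\theta_j/n,K\theta_j]$ are disjoint, so one of them contains none of these numbers. Let $\theta$ be the corresponding $\theta_j$. Then
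\begin{equation}
\label{eq:theta}
\theta\geq2\delta\qquad\text{and}\qquad K\theta\leq\frac{2}{n^2K}\leq\frac{\lambda^3}{2n}.
\end{equation}
Since $\zeta_t\geq\lambda/n>K\theta$ for $t\notin Q$, the choice of $\theta$ implies the following.
\begin{itemize}
\item[(G1)] If $\zeta_t\leq K\theta$, then $t\in Q$ and $\zeta_t\leq\theta$.
\item[(G2)] If $t,t'\in Q$ and $e_t-e_{t'}\leq K\theta$, then $e_t-e_{t'}\leq\theta$.
\end{itemize}
Let $R=\{t:\zeta_t\leq\theta\}$ and $\bar e=\max_{t\in R}e_t$. We have $s^*\in R\subseteq Q$, so $\bar e\geq0$. Define
\[
C=\{t\in R:e_t\geq\bar e-\theta\},\qquad T=\{t:e_t<\bar e-\theta\},\qquad u=z-(c+\bar e-\theta)\one.
\]
By~\eqref{eq:level}, we have $u\in L_t$ for all $t\in T$. Since $z\leq g^*+2\lambda\one$, $c>4\lambda$, and $\theta\leq\lambda$, we also have
\begin{equation}
\label{eq:u}
u\leq g^*-\lambda\one.
\end{equation}

The set $C$ plays the role of an end component. Let $s\in C$, and let $t$ be a successor of $s$. We claim the following.
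\begin{itemize}
\item[(C1)] If $s$ is random, then $t\in C$.
\item[(C2)] If $s$ is an environment state, then $t\in C\cup T$.
\item[(C3)] If $s$ is a system state, then $t\in C$ or $\zeta_t>K\theta$.
\end{itemize}
For (C1), the first part of~\eqref{eq:rand} gives $\zeta_t\leq2\theta/p\leq K\theta$. By (G1), all successors of $s$ are in $R$. The numbers $\bar e-e_t$ are thus nonnegative for all successors, and their average is at most $2\theta$ by~\eqref{eq:rand}. Each of them is therefore at most $2\theta/p\leq K\theta$, and by (G2) at most $\theta$.

For (C2), if $t\notin T$, then $e_s-e_t\leq\theta$. By~\eqref{eq:env}, we get $\zeta_t\leq M(M+1)\theta\leq K\theta$. So $t\in R$ by (G1), and hence $t\in C$.

For (C3), we have $e_t\geq\bar e-\theta$ by~\eqref{eq:sys}. Thus, if $t\notin C$, then $t\notin R$, and (G1) gives $\zeta_t>K\theta$.

\medskip\noindent\textbf{Step 3: winning almost surely from the component.}
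We prove that $C\subseteq\Win(u,T)$. Let
\[
Y(g)=-\alpha(g)-\bar e+(M+1)\theta.
\]
This function is affine and is non-increasing in every coordinate. Let $s\in C$. By~\eqref{eq:be}, we have $\bar e-(M+1)\theta\leq b_s\leq\bar e$, and so $Y(g)\geq-\alpha(g)-b_s$ for all $g$. We obtain three facts.
\begin{itemize}
\item[(Y1)] For $g\in A_s$, we have $Y(g)\geq\frac\lambda2|g-g^*|^2$. This is by~\eqref{eq:primal}.
\item[(Y2)] If $s$ is a system state with a successor $t\notin C$, and $g\in A_t$, then $Y(g)\geq-a_t-b_s\geq\zeta_t>K\theta$. This is by~\eqref{eq:sys} and (C3).
\item[(Y3)] There is a strategy $\sigma^s$ with $Y(g(\sigma^s,s))\leq(M+3)\theta\leq K\theta/2$. Indeed, $Y(g_s)=\zeta_s+b_s-\bar e+(M+1)\theta\leq(M+2)\theta$, and $g_s$ is a limit of achievable vectors.
\end{itemize}

Let the system play $\sigma^s$ from $s$ against an arbitrary $\tau$, and let $h_j$ be the history after $j$ moves. As long as the play is in $C$, put $Y_j=Y(g(h_j))$. If it first leaves $C$ by a move of the system, at time $j$, put $Y_j=Y(g(h_j))$ and keep this value forever. If it first leaves $C$ by a move of the environment, put $Y_j=0$ from then on. By (C1), there is no other way to leave.

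By (Y1), (Y2), and Lemma~\ref{lem:guarantees}(1), the sequence $(Y_j)$ is a nonnegative supermartingale. Say that it \emph{fails} when $Y_j\geq K\theta$. By the maximal inequality for nonnegative supermartingales, the probability that it ever fails is at most $Y_0/(K\theta)$, which is at most $\frac12$ by (Y3).

Suppose that it never fails. By (Y2), the play does not first leave $C$ by a move of the system. If the environment leaves $C$, then the play visits $T$, by (C2). Otherwise, the play stays in $C$, and (Y1) and~\eqref{eq:theta} give $|g(h_j)-g^*|^2\leq2K\theta/\lambda\leq\lambda^2$ for all $j$. By~\eqref{eq:u}, we then have $g(h_j)\geq u$ for all $j$. By Lemma~\ref{lem:guarantees}(2), almost every such play satisfies $f\geq u$.

Now let the system play in \emph{attempts}. An attempt starts at the current state $s\in C$ and follows $\sigma^s$ with fresh coins, ignoring the earlier history, until it fails. If the failure would be caused by a move that the system has just drawn, then the system discards this move and starts a new attempt at the current state. If it is caused by another move, then the state reached is in $C$, and the new attempt starts there.

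Conditioned on the past, each attempt is distributed, up to its failure, as a play of some $\sigma^s$ against a residual of $\tau$. It thus fails with probability at most $\frac12$, and almost surely some attempt never fails. By the previous analysis and prefix independence, almost surely the play visits $T$ or satisfies $f\geq u$. Hence $C\subseteq\Win(u,T)$.

Finally, take $s\in C$ with $e_s=\bar e$. Lemma~\ref{lem:closed}(3) gives $u-\delta\one\in L_s$. By~\eqref{eq:level}, this means that $\bar e\leq\bar e-\theta+\delta$, contradicting $\theta\geq2\delta$.
\end{proof}

We turn to the complexity of the resulting algorithm.

\begin{theorem}
\label{thm:oracle}
For every prefix-independent payoff, $\eps$-approximations at all states can be computed in time $(2nk/(p\eps))^{O(mk)}$ times a polynomial in the size of the input, given an oracle for the sets $\Win(v,T)$.
\end{theorem}

\begin{proof}
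Take $\delta=\lceil nK\rceil^{-2m}$. Then $|\Gamma|=(2nk/(p\eps))^{O(mk)}$, and every grid vector has polynomially many bits. At most $n|\Gamma|$ vectors are added, and finding the next one requires examining at most $n|\Gamma|$ pairs $(s,v)$. The averaging rule and the tests $v\in L_t$ are linear programs of size polynomial in $|\Gamma|$ and the input. The almost-sure rule needs one oracle call. Correctness is Theorem~\ref{thm:main}.
\end{proof}

\begin{theorem}
\label{thm:complexity}
For Muller payoffs, for mean payoffs, and for reachability and safety payoffs, an $\eps$-approximation can be computed in exponential time. In each of the three cases the gap problem is EXPTIME-complete. Hardness holds already for stopping games with four objectives, each of which is to reach an absorbing state.
\end{theorem}

\begin{proof}
For the upper bound, we implement the oracle. To compute $\Win(v,T)$, we make the states of $T$ absorbing and declare the plays that reach them winning. For a Muller payoff, this yields a Muller condition. For a mean payoff, we give the states of $T$ the reward $\one$ and obtain a conjunction of lower bounds on mean payoffs. In both cases, Theorem~\ref{thm:known} and the discussion after it give exponential time.

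For reachability and safety, we first record in the state which of the $k$ given sets have been visited. The record only grows, and the payoff is a function of its limit. Hence, the payoff is now prefix-independent, and $f\geq v$ is a B\"uchi condition. The new game has $2^kn$ states, but its strongly connected components have at most $n$ states. The bound in Theorem~\ref{thm:oracle} is thus still exponential.

The lower bound is by a reduction from countdown games, given in Appendix~\ref{apx:hard}. Reaching an absorbing state is expressible both as a B\"uchi condition and as a mean payoff, so the bound applies to all three classes.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:sound} also constructs the strategies. A strategy remembers the pair $(s,v)$ whose rule it is executing, and runs an almost-sure winning strategy when this is the almost-sure rule. Thus, for Muller payoffs, if $v$ is achievable, then $v-\eps\one$ is achievable with finite memory and randomized memory updates.
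\end{remark}

\section{Adding an Almost-Sure Constraint}
\label{sec:constraint}

Some requirements do not tolerate an error of $\eps$. Following the almost-sure thresholds of~\cite{AK16}, we allow a prefix-independent Borel set $\Omega$ of plays that must have probability exactly $1$. A strategy is \emph{admissible} from $s$ if it wins $\Omega$ almost surely from $s$, and achievability now refers to admissible strategies only.

We change the construction in two places. We delete the states from which there is no admissible strategy. Then, in the definition of $\Win(v,T)$, we replace ``$f\geq v$'' by ``$f\geq v$ and the play is in $\Omega$''.

\begin{theorem}
\label{thm:constraint}
With these changes, Theorem~\ref{thm:main} holds for achievability by admissible strategies, at all remaining states. If $f$ is a Muller payoff and $\Omega$ is a Muller condition, then an $\eps$-approximation can be computed in exponential time.
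\end{theorem}

\begin{proof}
Let $\sigma$ be admissible from $s$, and let $h$ be a history from $s$ in which all moves of the system have positive probability under $\sigma$. The environment can give $h$ positive probability and then continue arbitrarily. Hence $\sigma_h$ is admissible. It follows that the remaining environment and random states keep all their successors, that the remaining system states keep at least one, and that admissible strategies never move to a deleted state. It also follows that $g(h)\in A_t$ for every such history that ends in $t$, and that Lemma~\ref{lem:guarantees} still holds.

The vector $0$ is achievable from every remaining state, and the strategies built in Lemma~\ref{lem:sound} are now admissible. The proof of Lemma~\ref{lem:closed} is unchanged. In the proof of Theorem~\ref{thm:main}, the strategies $\sigma^s$ are admissible. Thus, an attempt that stays in $C$ forever almost surely satisfies $\Omega$ as well as $f\geq u$, as the new definition of $\Win$ requires. Finally, in the Muller case, all oracle questions are still Muller conditions.
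\end{proof}

\section{Extensions}
\label{sec:extensions}

We describe two further uses of the labeling. One allows the objectives to be given by formulas, and the other allows disjunctions of thresholds.

\subsection{Handling Temporal-Logic Specifications}

Suppose that the states are labeled by atomic propositions, and that $f_i$ is the satisfaction value of a formula $\varphi_i$ of LTL or of its multi-valued extension $\FLTL$. By~\cite{ABK13}, the formula $\varphi_i$ has at most $2^{|\varphi_i|}$ satisfaction values, and the words with a given value are recognized by a deterministic parity automaton with $2^{2^{O(|\varphi_i|)}}$ states. We assume that the values are rational and can be computed within this bound.

As in~\cite{AK16}, we take the product with all these automata. Since they are deterministic, the achievable vectors do not change. In the product, $f$ is determined by the set of states visited infinitely often. The algorithm for Muller payoffs therefore computes an $\eps$-approximation in time exponential in the size of the game and of $\eps$, and triply exponential in the formulas. We do not claim that the last bound is tight.

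\subsection{Handling Disjunctions}

Consider a Muller payoff and a requirement in conjunctive normal form whose atoms are $\EE[f_i]\geq v_i$, with $v\in[0,1]^k$. The requirement has to hold against every $\tau$, but the satisfied atom of a clause may depend on $\tau$.

We use the separation argument of~\cite{CFKSW13}. For a fixed $\sigma$, the outcomes $x=\EE_s^{\sigma,\tau}[f]$ form a convex set. A clause with index set $I$ holds for all of them iff this set misses the open convex set $\{x:x_i<v_i\text{ for all }i\in I\}$. This is the case iff some $w\in\Delta$ supported on $I$ satisfies $w\cdot x\geq w\cdot v$ for all outcomes $x$.

For each clause, let $w$ range over a rational net of the weights supported on $I$, of radius $\eps/2$ in the $\ell_1$ norm. For each of the exponentially many choices of one weight per clause, solve the gap problem for the Muller payoffs $w\cdot f$, with thresholds $w\cdot v-\eps/2$ and precision $\eps/2$. If the requirement can be met, then some choice yields ``yes''. If some choice yields ``yes'', then the requirement can be met with all thresholds lowered by $\eps$. Thus, this gap problem is in EXPTIME too.

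\begin{thebibliography}{99}

\bibitem{ABK13} S.~Almagor, U.~Boker, and O.~Kupferman. Formalizing and reasoning about quality. In \emph{Proc.\ ICALP}, 2013.

\bibitem{AK16} S.~Almagor and O.~Kupferman. High-quality synthesis against stochastic environments. In \emph{Proc.\ CSL}, 2016.

\bibitem{ACKWW20} P.~Ashok, K.~Chatterjee, J.~K\v{r}et\'{\i}nsk\'{y}, M.~Weininger, and T.~Winkler. Approximating values of generalized-reachability stochastic games. In \emph{Proc.\ LICS}, pages 102--115, 2020.

\bibitem{Aum64} R.~J.~Aumann. Mixed and behavior strategies in infinite extensive games. In \emph{Advances in Game Theory}. Princeton University Press, 1964.

\bibitem{AM95} R.~J.~Aumann and M.~Maschler. \emph{Repeated Games with Incomplete Information}. MIT Press, 1995.

\bibitem{BKW18} N.~Basset, M.~Kwiatkowska, and C.~Wiltsche. Compositional strategy synthesis for stochastic games with multiple objectives. \emph{Information and Computation}, 261, 2018.

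\bibitem{BBCFK14} T.~Br\'azdil, V.~Bro\v{z}ek, K.~Chatterjee, V.~Forejt, and A.~Ku\v{c}era. Markov decision processes with multiple long-run average objectives. \emph{Logical Methods in Computer Science}, 10(1), 2014.

\bibitem{BF16} R.~Brenguier and V.~Forejt. Decidability results for multi-objective stochastic games. In \emph{Proc.\ ATVA}, 2016.

\bibitem{CLS25} G.~B.~Castellon Koltun, E.~Lehrer, and E.~Solan. The maxmin value of repeated games with incomplete information on one side and tail-measurable payoffs. arXiv:2512.01581, 2025.

\bibitem{CD16} K.~Chatterjee and L.~Doyen. Perfect-information stochastic games with generalized mean-payoff objectives. In \emph{Proc.\ LICS}, 2016. arXiv:1604.06376.

\bibitem{CJH03} K.~Chatterjee, M.~Jurdzi\'nski, and T.~A.~Henzinger. Simple stochastic parity games. In \emph{Proc.\ CSL}, 2003.

\bibitem{CFKSW13} T.~Chen, V.~Forejt, M.~Kwiatkowska, A.~Simaitis, and C.~Wiltsche. On stochastic games with multiple objectives. In \emph{Proc.\ MFCS}, 2013.

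\bibitem{CKSW13} T.~Chen, M.~Kwiatkowska, A.~Simaitis, and C.~Wiltsche. Synthesis for multi-objective stochastic games: An application to autonomous urban driving. In \emph{Proc.\ QEST}, 2013.

\bibitem{CIL92} M.~G.~Crandall, H.~Ishii, and P.-L.~Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bulletin of the AMS}, 27(1), 1992.

\bibitem{DGG24} L.~Doyen, P.~Gaba, and S.~Guha. Expectation in stochastic games with prefix-independent objectives. arXiv:2405.18048, 2024.

\bibitem{EKVY08} K.~Etessami, M.~Kwiatkowska, M.~Y.~Vardi, and M.~Yannakakis. Multi-objective model checking of Markov decision processes. \emph{Logical Methods in Computer Science}, 4(4), 2008.

\bibitem{GH10} H.~Gimbert and F.~Horn. Solving simple stochastic tail games. In \emph{Proc.\ SODA}, 2010.

\bibitem{GLM26} M.~Graf, A.~Lin, and R.~Majumdar. Solving qualitative multi-objective stochastic games. arXiv:2602.12927, 2026.

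\bibitem{JLS08} M.~Jurdzi\'nski, F.~Laroussinie, and J.~Sproston. Model checking probabilistic timed automata with one or two clocks. \emph{Logical Methods in Computer Science}, 4(3), 2008.

\bibitem{Tho97} W.~Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, volume~3. Springer, 1997.

\end{thebibliography}

\appendix

\section{Analysis of Example~\ref{ex:clients}}
\label{apx:example}

The game has one environment state, one system state for each client that can be named, and three absorbing states. Its payoff is a Muller payoff. Let $H=\{v\in\RR^3:v_1+v_2+v_3\leq1\}$. We claim that, for every mesh, $L_s\subseteq H$ holds for all $s$ throughout the construction.

This holds initially, and only the almost-sure rule applies. Consider $v\in\Gamma\setminus H$. By induction, $\{t:v\in L_t\}$ is empty. Also, $v$ has two positive coordinates $i$ and $j$, so $f\geq v$ requires both clients to be satisfied. The environment prevents this by always naming $i$. Hence $v$ is never added.

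Applying Theorem~\ref{thm:main} with $\eps\to0$, every achievable vector is in $H$. Conversely, dedicating the server to a uniformly chosen client achieves $(\frac13,\frac13,\frac13)$.\qed

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:guarantees}}
\label{apx:guarantees}

For (1), fix a coordinate $i$ and $\eta>0$. After the move to a successor $t$, the environment can switch to a strategy that holds the expectation of $f_i$ below $g(ht)_i+\eta$. By prefix independence, the first move has no other effect on the payoff. If $s$ is an environment state, then the environment can also choose $t$. Otherwise, $t$ is drawn according to $\mu$. Letting $\eta\to0$ gives the two inequalities.

For (2), prefix independence shows that the conditional expectation of $f$ given $h_j$ is the expected payoff of the two residual strategies. It is therefore at least $g(h_j)$. By L\'evy's upward theorem, these conditional expectations converge to $f$ almost surely.

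For (3), apply (1) to the one-state history $s$ and to every strategy $\sigma$, and take closures.\qed

\subsection{Proof of Lemma~\ref{lem:sound}}
\label{apx:sound}

The achievable vectors form a convex and downward-closed set that contains $0$. It thus suffices to show, by induction on the construction, that every vector $v$ added to $X_s$ is achievable from $s$.

If $v$ is added by the averaging rule, then the system waits for the random move to a successor $t$, and plays a strategy that achieves $x_t$ from there.

If $v$ is added by the almost-sure rule, let $T=\{t:v\in L_t\}$ at that moment. The system plays a strategy that witnesses $s\in\Win(v,T)$. At the first visit to a state $t\in T$, it switches to a strategy that achieves $v$ from $t$. Against every $\tau$, almost every play that avoids $T$ satisfies $f\geq v$. Conditioned on any history that reaches $T$ for the first time, the expected payoff is at least $v$, by prefix independence. Hence the expected payoff is at least $v$.\qed

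\subsection{Proof of Lemma~\ref{lem:closed}}
\label{apx:closed}

For (1), let $v\in X_t$. The system can move from $s$ to $t$, so the almost-sure rule gives $v\in X_s$.

For (2), fix $w\in\Delta$, and let $x_t\in X_t$ attain $\ell_t(w)$. Round every coordinate of $\sum_tP(s,t)x_t$ down to a multiple of $\delta$. By the averaging rule, the result is in $X_s$. The rounding lowers its inner product with $w$ by at most $\delta$.

For (3), note that $u\leq\one$, as otherwise $T$ is empty and $f\geq u$ is impossible. Let $v\in\Gamma$ be given by $v_i=\delta\lfloor\max\{u_i,0\}/\delta\rfloor$. Every nonnegative vector that dominates $u$ also dominates $v$. Hence $f\geq u$ implies $f\geq v$, and $u\in L_t$ implies $v\in L_t$. The almost-sure rule therefore gives $v\in X_s$. Since $u-\delta\one\leq v$, the claim follows.\qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:complexity}}
\label{apx:hard}

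A \emph{countdown game} has finitely many nodes, transitions $(u,d,u')$ whose durations $d$ are positive integers, and an initial configuration $(u_0,N)$. In a configuration $(u,c)$, Player~1 chooses a duration $d\leq c$ of some transition from $u$. Player~2 chooses a transition $(u,d,u')$, and the game proceeds to $(u',c-d)$. Player~1 wins if the counter reaches $0$, and loses if she cannot move before that. Deciding the winner is EXPTIME-complete~\cite{JLS08}. We may assume that $N\geq1$ and that all durations are at most $N$.

An expectation constraint can force the total duration to be $N$ on average. To force it to be exactly $N$, we also make the system account for its second moment. We first do this with total rewards, and then replace the rewards by probabilities of reaching absorbing states.

\paragraph{A game with rewards.}
The moves of the game $\mathcal H$ carry rewards in $\mathbb Z^3$, which are $0$ unless specified. The game is played in rounds, starting at $u_0$. A round at node $u$ proceeds as follows.
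\begin{enumerate}
\item The system either ends the game, or chooses the duration $d$ of some transition from $u$ and receives $(d,d^2,0)$.
\item The environment either passes or calls \emph{test I}. In this test, the system chooses $\xi\in\{0,N\}$ and $\eta\in\{0,N^2\}$, it receives $(\xi,2d\xi+\eta,0)$, and the game ends.
\item The system chooses $a\in\{0,N\}$ and receives $(0,2da,a)$.
\item The environment either chooses a transition $(u,d,u')$ or calls \emph{test II}. In this test, the system chooses $\xi$ and $\eta$ as above, it receives $(\xi,\eta,-\xi)$, and the game ends.
\item The system chooses $a'\in\{0,N\}$ and receives $(0,0,-a')$. The next round starts at $u'$.
\end{enumerate}
The counter is not stored, so $\mathcal H$ has polynomial size. Let $Z=(Z_1,Z_2,Z_3)$ be the total reward, and let
\[
o=(N,N^2,0),\qquad J=5N+1,\qquad\gamma=\frac1{16N^3}.
\]

\begin{lemma}
\label{lem:yes}
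If Player~1 wins the countdown game, then the system has a strategy in $\mathcal H$ under which, against every $\tau$, the game ends within $J$ moves and $\EE[Z]=o$.
\end{lemma}

\begin{proof}
The system follows a winning strategy of Player~1 and ends the game when the counter is $0$. Let $c$ be the counter after subtracting the duration $d$ of the current round. Using fresh coins, the system chooses each of $\xi,a,a'$ with mean $c$, and $\eta$ with mean $c^2$.

We show by induction on $c'$ that the expected reward from the start of a round with counter $c'$ is $(c',c'^2,0)$. This is clear for $c'=0$. Let $c'=c+d$. From Step~4 on, the expected reward is $(c,c^2,-c)$, whatever the environment chooses. Hence, from Step~2 on it is $(c,2dc+c^2,0)$, whatever the environment chooses. Adding the reward of Step~1 completes the induction.
\end{proof}

\begin{lemma}
\label{lem:no}
If Player~2 wins the countdown game, then for every $\sigma$ there is a strategy $\tau$ under which $\mathcal H$ ends within $J$ moves and $\|\EE[Z]-o\|_\infty>\gamma$.
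\end{lemma}

\begin{proof}
Assume that $\sigma$ admits no such $\tau$. Let $d_j$ and $a_j$ be the choices in Steps~1 and~3 of round $j$, and let $D_j=d_1+\cdots+d_j$. Let $\tau_0$ choose transitions according to a winning strategy of Player~2, never call test II, and call test I in round $j$ iff $D_j>N$. Under $\tau_0$, no $D_j$ equals $N$. Call a round \emph{complete} if it gets past Step~2. There are fewer than $N$ complete rounds, so the game ends within $J$ moves. Below, expectations refer to $\sigma$ and $\tau_0$.

For $1\leq j,d\leq N$, let $B$ be the event that round $j$ is complete and $d_j=d$. This event is determined after Step~1 of round $j$. Let $Z'$ be the third coordinate of the reward collected before round $j$. Consider the two strategies that deviate from $\tau_0$ only on $B$, by calling test I or test II, respectively, in round $j$. Under the first, $Z_3=Z'$ on $B$. Under the second, $Z_1+Z_3=D_j+Z'+a_j$ on $B$.

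Both strategies end the game within $J$ moves. Both induce the same distribution as $\tau_0$ outside $B$, and on $B$ until they deviate. Comparing their expected rewards with that of $\tau_0$ gives
\[
\bigl|\EE[1_B(Z_3-Z')]\bigr|\leq2\gamma,\qquad
\bigl|\EE[1_B(Z_1+Z_3-D_j-Z'-a_j)]\bigr|\leq4\gamma.
\]
Hence $|\EE[1_B(Z_1-D_j-a_j)]|\leq6\gamma$. Let $r$ be the number of complete rounds. Multiplying by $d$ and summing over $j$ and $d$, we obtain
\begin{equation}
\label{eq:claims}
\Bigl|\EE\Bigl[\sum_{j\leq r}d_j(Z_1-D_j-a_j)\Bigr]\Bigr|\leq6N^3\gamma.
\end{equation}

Put $\xi=\eta=0$ if the system ends the game in Step~1. By telescoping, and by the definition of the rewards, respectively,
\begin{align*}
Z_1^2&=\sum_{j\leq r}d_j\bigl(d_j+2(Z_1-D_j)\bigr)+(Z_1-D_r)^2,\\
Z_2&=\sum_{j\leq r}d_j(d_j+2a_j)+(Z_1-D_r)^2-\xi^2+\eta.
\end{align*}
Therefore,
\[
(Z_1-N)^2-\xi^2+\eta=(Z_2-2NZ_1+N^2)+2\sum_{j\leq r}d_j(Z_1-D_j-a_j).
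\]
The left-hand side is at least $1$. Indeed, if the system ends the game in Step~1, then $Z_1\leq N-1$, and if test I is called, then $Z_1-N\geq\xi+1$. By our assumption and~\eqref{eq:claims}, the expectation of the right-hand side is at most $(2N+1)\gamma+12N^3\gamma\leq15N^3\gamma<1$. This is a contradiction.
\end{proof}

\paragraph{From rewards to reachability.}
For $\rho\in\RR^3$, let $\hat\rho=(\rho_1,\rho_2,\rho_3,-\rho_1-\rho_2-\rho_3)$. Every reward $\rho$ of $\mathcal H$ satisfies $\|\hat\rho\|_\infty\leq W$, where $W=9N^2$. Thus, $\mu(\rho)=\frac14\one+\hat\rho/(4W)$ is a distribution on four new absorbing states. Let
\[
\pi=\frac{\gamma}{8J^2W},\qquad\chi=\frac{\pi}{4W}.
\]
We obtain $\G$ by placing a random state on every move of $\mathcal H$. If the move has reward $\rho$, then with probability $\pi$ the play goes to an absorbing state drawn from $\mu(\rho)$, and otherwise the move is completed. When $\mathcal H$ ends, an absorbing state is drawn from $\mu(0)$. The game $\G$ is stopping and is constructed in polynomial time. Its $i$-th objective is to reach the $i$-th absorbing state.

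Strategies in $\G$ correspond to strategies in $\mathcal H$. If $\rho^0,\rho^1,\ldots$ are the successive rewards in $\mathcal H$, then the vector of reachability probabilities in $\G$ is
\[
\tfrac14\one+\chi\,\EE\Bigl[\sum_{j\geq0}(1-\pi)^j\hat\rho^{\,j}\Bigr].
\]
On a play with at most $J$ moves, the sum differs from $\hat Z$ by at most $\pi J^2W=\gamma/8$ in each coordinate. We set
\[
\eps=\frac{\chi\gamma}{8},\qquad v=\tfrac14\one+\chi\hat o-\eps\one.
\]

If Player~1 wins, then $v$ is achievable by Lemma~\ref{lem:yes}. Conversely, suppose that $\sigma$ achieves $v-\eps\one$. Against every $\tau$, each of the four probabilities is at least the corresponding coordinate of $\frac14\one+\chi\hat o$, minus $2\eps$. Both vectors sum to $1$, so they differ by at most $6\eps$ in each coordinate. Hence, whenever $\mathcal H$ ends within $J$ moves under $\tau$,
\[
\|\EE[Z]-o\|_\infty\leq\frac{6\eps}{\chi}+\frac\gamma8=\frac{7\gamma}{8}.
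\]
By Lemma~\ref{lem:no}, Player~2 does not win. Thus, the gap problem for $\G$, $v$, and $\eps$ determines the winner of the countdown game.\qed

\end{document}
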